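\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nuc}{\mathcal{N}}
\newcommand*{\level}[1]{\mathcal L_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{thm:A}}
\newtheorem*{ThmB}{Theorem \ref{thm:B}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On finiteness properties of contracting groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-similar group is called contracting if the sections of its elements eventually fall into a fixed finite set. We show that every subgroup of type $FP_\infty$ of a contracting group is virtually nilpotent, and that for every $r$ there is a contracting self-replicating group of type $F_r$ and of exponential growth. In particular, a finitely presented contracting group need not be virtually nilpotent, which answers a question of Nekrashevych.
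\end{abstract}

\maketitle

\section{Introduction}

A group can be specified by generators and relations, or by a recursive rule describing how it acts on a tree. The two descriptions tend to suit very different groups, and one would like to know when both can be finite. We study this problem for the recursions that are best behaved, namely the contracting ones.

Recall that a group $G$ of automorphisms of a regular rooted tree is \emph{self-similar} if it contains the sections of all its elements. It is \emph{contracting} if, moreover, there is a finite set containing all sufficiently deep sections of each element (see Definition \ref{defn:Contracting}). The smallest such set is the \emph{nucleus} of $G$. The Grigorchuk group, the Gupta--Sidki groups and the Basilica group are contracting, and so are the iterated monodromy groups of post-critically finite rational maps and of expanding self-coverings \cite{Nekrashevych05}. Contraction has strong consequences: the orbits on the boundary of the tree have polynomial growth \cite{BartholdiGrigorchuk00,Nekrashevych05}, and there are no non-abelian free subgroups \cite{Nekrashevych10}.

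Some contracting groups are finitely presented, for instance $\Z^d$ or, more generally, the fundamental group of a closed manifold with an expanding map. These groups are virtually nilpotent \cite{Gromov81}. The other classical examples behave in the opposite way. The Grigorchuk group has no finite presentation \cite{Grigorchuk84}, and Bartholdi extended this to a large class of contracting regular branch groups \cite{Bartholdi03}. Benli, Grigorchuk and de la Harpe gave a criterion under which every finitely presented group mapping onto a given contracting group contains a non-abelian free subgroup \cite{BenliGrigorchukHarpe13}. This dichotomy led Nekrashevych to ask whether \emph{every finitely presented contracting group is virtually nilpotent}; see \cite{Nekrashevych11,BenliGrigorchukHarpe13} for background.

Finite presentability is the second term in a sequence of finiteness properties $F_1,F_2,\dots,F_\infty$, which have weaker homological counterparts $FP_1,FP_2,\dots,FP_\infty$. We determine exactly where in this sequence virtual nilpotence is forced. It is forced at the end, even for arbitrary subgroups.

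\begin{thmx}\label{thm:A}
Let $G$ be a contracting group whose nucleus has $k$ elements. Every subgroup of $G$ of type $FP_k$ is virtually nilpotent. In particular, this holds for every subgroup of type $FP_\infty$.
\end{thmx}

On the other hand, no fixed finite stage is enough.

\begin{thmx}\label{thm:B}
For every $r\geq 1$, there is a contracting self-replicating group that is metabelian, has exponential growth, and is of type $F_r$ but not of type $FP_{r+1}$.
\end{thmx}

With $r=2$, this gives a negative answer to Nekrashevych's question. The simplest example is the characteristic $2$ version of Baumslag's group \cite{Baumslag72},
\[\langle a,s,t \mid a^2=[s,t]=[a,a^t]=1,\ a^s=aa^t\rangle,\]
for which we obtain a faithful contracting action on the rooted tree of degree $16$. Theorem \ref{thm:A} rests on an alternative that requires nothing beyond finite generation.

\begin{thmx}\label{thm:C}
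A finitely generated subgroup of a contracting group is virtually nilpotent, or contains finite subgroups of arbitrarily large order, or contains $\Z^d$ for every $d$.
\end{thmx}

\begin{corx}\label{cor:D}
For a finitely generated subgroup of a contracting group, the following are equivalent: being virtually nilpotent, being of type $F_\infty$, being of type $FP_\infty$, and having finite virtual cohomological dimension. Moreover, a contracting weakly branch group is never of type $FP_\infty$.
\end{corx}

Free groups of finite rank are of type $F_\infty$, so this contains the theorem of \cite{Nekrashevych10} quoted above. Our results do not decide whether a finitely presented contracting group can be weakly branch, or can be torsion-free without being virtually nilpotent.

The strategy for Theorems \ref{thm:A} and \ref{thm:C} comes from Francoeur's proof that branch groups have no quasi-$2$-transitive actions on infinite sets \cite{Francoeur21}. He analyses a subgroup through its sections on one level of the tree, using a set of vertices of minimal cardinality to produce commuting subgroups \cite[Lemma 3.3]{Francoeur21}. He then shows that the number of vertices at which the subgroup is deficient is unbounded \cite[Proposition 3.5]{Francoeur21}, and multiplies independent elements attached to these vertices to contradict the finiteness of the set of double cosets. We follow the same three steps. Our count is the number of vertices needed to detect the elements of a level stabiliser, and the finiteness hypothesis that it contradicts is homological.

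Several other ingredients have earlier sources. The growth estimate in Lemma \ref{lemma:Growth} adapts the usual proof that orbits have polynomial growth \cite{BartholdiGrigorchuk00,Nekrashevych05}. The simplicial complex built from the nucleus appears in \cite{Nekrashevych14}, and bounding finite subgroups by an integer that annihilates cohomology is an idea of Kropholler \cite{Kropholler93}. The groups in Theorem \ref{thm:B} are well known, and their finiteness properties are given by a theorem of Bux \cite{Bux04}. Self-similar actions of groups of this kind were constructed in \cite{KochloukovaSidki20,SkipperWitzelZaremsky19}, and actions of metabelian groups with orbits of polynomial growth are studied in \cite{LeBoudecMatteBon22}. What is new, to the best of our knowledge, is the existence of a contracting action. We obtain it from the Cartier operator, which is familiar from Christol's theorem \cite{Christol79}; related virtual endomorphisms of lamplighter groups appear in \cite{DantasSidki18}.

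Section \ref{sec:Preliminaries} contains the necessary background. In Section \ref{sec:Detecting}, we introduce detecting sets of vertices and prove Theorem \ref{thm:C}. Section \ref{sec:FPinfty} is devoted to Theorem \ref{thm:A} and Corollary \ref{cor:D}, and Section \ref{sec:Examples} to Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Finiteness properties}

A group $H$ is of \emph{type $F_k$} if it has a classifying space with finite $k$-skeleton. It is of \emph{type $FP_k$} if the trivial $\Z H$-module $\Z$ has a free resolution that is finitely generated in degrees at most $k$. It is of type $F_\infty$ or $FP_\infty$ if the corresponding property holds for every $k$. Type $F_k$ implies type $FP_k$, type $FP_1$ means finitely generated, and type $F_2$ means finitely presented. These properties are unchanged on passing between a group and a subgroup of finite index, or a quotient by a finite normal subgroup. Finitely generated virtually nilpotent groups are of type $F_\infty$ and have finite virtual cohomological dimension. Our reference for the cohomology of groups is \cite{Brown82}.

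We write $C_*(H)$ for the standard resolution of $\Z$, so that $C_j(H)$ is the free abelian group on $H^{j+1}$, with the diagonal left action of $H$. For $S\subseteq H$, let $C_*^S(H)$ be the $H$-invariant subcomplex spanned by the tuples $(h_0,\dots,h_j)$ such that $h_a^{-1}h_b\in S$ for all $a,b$.

\begin{lemma}\label{lemma:BoundedChainMap}
If $H$ is of type $FP_k$, then there are a finite set $S\subseteq H$ and an $H$-equivariant chain map $\alpha\colon C_*(H)\to C_*(H)$, inducing the identity on $\Z$, such that $\alpha(C_j(H))\subseteq C_j^S(H)$ for all $j\leq k$.
\end{lemma}
\begin{proof}
Let $P_*$ be a free resolution of $\Z$ with $P_0,\dots,P_k$ finitely generated, and let $\alpha$ be the composite of comparison maps $C_*(H)\to P_*\to C_*(H)$. The images of finite bases of $P_0,\dots,P_k$ involve only finitely many tuples. We take for $S$ the set of all the quotients $h_a^{-1}h_b$ occurring in these tuples.
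\end{proof}

\begin{lemma}\label{lemma:Annihilator}
Let $k,c\geq 1$ be integers, and let $K$ be a group such that $c$ annihilates $H^k(K;V)$ for every $\Z K$-module $V$. Then $K$ is not isomorphic to $\Z^k$, and if $K$ is finite, then $|K|$ divides $c$.
\end{lemma}
\begin{proof}
The first claim holds because $H^k(\Z^k;\Z)\cong\Z$. If $K$ is finite, dimension shifting in Tate cohomology \cite[Chapter VI]{Brown82} provides a module $V$ with $H^k(K;V)\cong \widehat H^0(K;\Z)\cong \Z/|K|\Z$.
\end{proof}

It will be convenient to have a name for the groups that satisfy neither of the last two conclusions of Theorem \ref{thm:C}.

\begin{defn}
A group has \emph{property $BA$} if there is a bound on the orders of its finite subgroups and a bound on the ranks of its free abelian subgroups.
\end{defn}

\begin{lemma}\label{lemma:BA}
Let $H$ be a group.
\begin{enumerate}
\item If the finite abelian subgroups of $H$ have bounded order, then so do all its finite subgroups.
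\item If $H$ has property $BA$, then there is a bound on the integers $d$ such that $H$ contains a direct product of $d$ non-trivial groups.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $c$ be a bound for the finite abelian subgroups. A maximal abelian normal subgroup of a finite $p$-group is its own centraliser, so the finite $p$-subgroups of $H$ have order at most $c\cdot c!$. They are trivial for $p>c$, and the claim follows from Sylow's theorem.

(2) Choose a non-trivial element in each factor. If $d_1$ of these elements have finite order and $d_2$ have infinite order, then $H$ contains a finite subgroup of order at least $2^{d_1}$ and a copy of $\Z^{d_2}$.
\end{proof}

For the examples, we need the following special case of the main theorem of \cite{Bux04}.

\begin{thm}[Bux]\label{thm:Bux}
Let $\Sigma$ be a finite non-empty set of places of $\F_p(t)$, and let $R$ be the ring of rational functions with no poles outside $\Sigma$. The group of upper triangular matrices in $\mathrm{SL}_2(R)$ is of type $F_{|\Sigma|-1}$ but not of type $FP_{|\Sigma|}$.
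\end{thm}

\subsection{Contracting groups}

We now fix our notation for groups acting on rooted trees. A detailed account can be found in \cite{Nekrashevych05}.

\subsubsection{Sections and stabilisers}

Let $X$ be a finite set with at least two elements, and let $T$ be the rooted tree whose vertices are the finite words over $X$. We denote by $\level{n}=X^n$ its $n$\textsuperscript{th} level, and by $T_v$ the subtree of words beginning with $v$. The \emph{section} of $g\in\Aut(T)$ at $v$ is the automorphism $\varphi_v(g)$ of $T$ defined by $g(vw)=g(v)\,\varphi_v(g)(w)$. We have
\begin{equation}\label{eq:Cocycle}
\varphi_v(gh)=\varphi_{hv}(g)\varphi_v(h)\qquad\text{and}\qquad \varphi_{vw}=\varphi_w\circ\varphi_v.
\end{equation}

For $H\leq \Aut(T)$, we write $\St_H(v)$ for the stabiliser of $v$, and $\St_H(n)$ for the pointwise stabiliser of $\level{n}$, which has finite index in $H$. The map $\varphi_v$ is a homomorphism on $\St_H(v)$, and
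\begin{equation}\label{eq:Embedding}
(\varphi_v)_{v\in\level{n}}\colon \St_H(n)\longrightarrow \Aut(T)^{\level{n}}
\end{equation}
is an injective homomorphism. Following \cite{Francoeur21}, for $U\subseteq\level{n}$ we set
\[\rist_H(U)=\{h\in\St_H(n)\mid \varphi_v(h)=1 \text{ for all } v\in\level{n}\setminus U\}.\]
The group $H$ is \emph{weakly branch} if it is transitive on every level and $\rist_H(\{v\})\neq 1$ for every vertex $v$.

\subsubsection{Contraction}

\begin{defn}\label{defn:Contracting}
A group $G\leq\Aut(T)$ is \emph{self-similar} if $\varphi_v(G)\subseteq G$ for every vertex $v$. A self-similar group $G$ is
\begin{enumerate}
\item \emph{contracting} if there is a finite set $\nuc\subseteq G$ such that, for each $g\in G$, we have $\varphi_v(g)\in\nuc$ for all sufficiently long words $v$;
\item \emph{self-replicating} if it is transitive on $X$ and $\varphi_x(\St_G(x))=G$ for some, and hence every, $x\in X$.
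\end{enumerate}
\end{defn}

From now on, $\nuc$ denotes the smallest set as in (1), that is, the nucleus. It contains the identity. A self-replicating group is transitive on every level. The next standard lemma says that contraction takes place at logarithmic depth.

\begin{lemma}\label{lemma:Logarithmic}
Let $G$ be a contracting group and let $S\subseteq G$ be finite. There exists $\ell\geq 1$ such that $\varphi_v(S^{2^j})\subseteq\nuc$ for all $j\geq 0$ and all $v\in\level{\ell(j+1)}$. Here $S^m$ is the set of products of $m$ elements of $S$.
\end{lemma}
\begin{proof}
Choose $\ell$ such that $\varphi_v(S\cup\nuc^2)\subseteq\nuc$ for all $v\in\level{\ell}$. By \eqref{eq:Cocycle}, for such $v$ we have $\varphi_v(S^{2^j})\subseteq\nuc^{2^j}$, and $\varphi_v(\nuc^{2^i})\subseteq\nuc^{2^{i-1}}$ for $i\geq1$. We apply the first inclusion once and the second one $j$ times.
\end{proof}

\subsubsection{Virtual endomorphisms}\label{subsubsec:Virtual}

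Let $\Gamma$ be a group, let $\Gamma_0$ be a proper subgroup of finite index, and let $\phi\colon\Gamma_0\to\Gamma$ be a homomorphism. Choose a set $X\ni 1$ of representatives for the left cosets of $\Gamma_0$. Then $\Gamma$ acts on the tree of words over $X$ by the recursive rule
\begin{equation}\label{eq:Action}
g(xw)=y\,\phi(y^{-1}gx)(w),\qquad\text{where } y\in X \text{ and } y\Gamma_0=gx\Gamma_0
\end{equation}
(see \cite[Section 2.5]{Nekrashevych05}). The image of $\Gamma$ in $\Aut(T)$ is self-similar and transitive on $X$. The stabiliser of the letter $1$ is $\Gamma_0$, and the section at this letter is given by $\phi$. Consequently, the image is self-replicating if $\phi$ is surjective, and the kernel $N$ of the action satisfies $N\leq\Gamma_0$ and $\phi(N)\leq N$.

\section{Detecting sets of vertices}\label{sec:Detecting}

An element of $\St_H(n)$ is determined by its sections at the vertices of $\level{n}$, but a much smaller set of vertices may already suffice. In this section, we show that the size of such a set controls both the direct products contained in $H$ and the growth of $H$.

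\begin{defn}
Let $H\leq\Aut(T)$. A set $U\subseteq\level{n}$ is \emph{detecting} for $H$ if $\rist_H(\level{n}\setminus U)=1$. We denote by $\delta_n(H)$ the smallest cardinality of a detecting subset of $\level{n}$.
\end{defn}

Equivalently, $U$ is detecting if $(\varphi_u)_{u\in U}$ is injective on $\St_H(n)$. The whole level is detecting by \eqref{eq:Embedding}, so $\delta_n(H)$ is well defined.

\begin{lemma}\label{lemma:DirectProduct}
For every $n$, a group $H\leq \Aut(T)$ contains a direct product of $\delta_n(H)$ non-trivial groups.
\end{lemma}
\begin{proof}
Let $U\subseteq\level{n}$ be a detecting set of minimal cardinality. For $u\in U$, put
\[B_u=\rist_H\big((\level{n}\setminus U)\cup\{u\}\big).\]
The set $U\setminus\{u\}$ is not detecting, so $B_u\neq1$. The injective homomorphism $(\varphi_u)_{u\in U}\colon\St_H(n)\to\Aut(T)^U$ sends $B_u$ into the factor indexed by $u$. Hence the groups $B_u$ commute with one another and generate their direct product.
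\end{proof}

\begin{lemma}\label{lemma:Growth}
Let $G$ be a contracting group, and let $H\leq G$ be a subgroup whose finite subgroups have order at most $m$. Let $S\subseteq H$ be finite, and let $\ell$ be as in Lemma \ref{lemma:Logarithmic}. For $j\geq0$ and $n=\ell(j+1)$, we have
\[|S^{2^j}|\leq m\big(|X|^{n}|\nuc|\big)^{\delta_n(H)}.\]
\end{lemma}
\begin{proof}
Let $U\subseteq\level{n}$ be a detecting set of cardinality $\delta_n(H)$. Let $Z$ be the subgroup of $H$ fixing $T_u$ pointwise for every $u\in U$. Then
\[Z\cap\St_H(n)=\rist_H(\level{n}\setminus U)=1.\]
Since $\St_H(n)$ has finite index in $H$, the group $Z$ is finite, and so $|Z|\leq m$.

By Lemma \ref{lemma:Logarithmic}, the rule $h\mapsto (hu,\varphi_u(h))_{u\in U}$ defines a map from $S^{2^j}$ to $(\level{n}\times\nuc)^U$. If $h$ and $h'$ have the same image, then they agree on $T_u$ for every $u\in U$, which means that $h^{-1}h'\in Z$. Each fibre therefore has at most $m$ elements, and the inequality follows.
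\end{proof}

We can now show that the count is unbounded, unless one of the first two conclusions of Theorem \ref{thm:C} holds.

\begin{prop}\label{prop:Unbounded}
Let $H$ be a finitely generated subgroup of a contracting group. Suppose that the finite subgroups of $H$ have bounded order and that $H$ is not virtually nilpotent. Then the sequence $(\delta_n(H))_{n\in\N}$ is unbounded.
\end{prop}
\begin{proof}
Suppose that $\delta_n(H)\leq\delta$ for all $n$, and let $S\ni 1$ be a finite symmetric generating set of $H$. By Lemma \ref{lemma:Growth}, there is a constant $c$ such that
\[|S^{2^j}|\leq c\,|X|^{\ell\delta j}=c\,(2^j)^{\ell\delta\log_2|X|}\]
for all $j$. As $|S^i|$ is a non-decreasing function of $i$, the group $H$ has polynomial growth. By Gromov's theorem \cite{Gromov81}, it is virtually nilpotent, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
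Let $H$ be a finitely generated subgroup of a contracting group. We must show that if $H$ has property $BA$, then it is virtually nilpotent. By Lemmas \ref{lemma:DirectProduct} and \ref{lemma:BA}(2), the sequence $(\delta_n(H))_{n\in\N}$ is bounded, so this follows from Proposition \ref{prop:Unbounded}.
\end{proof}

\section{Subgroups of type \texorpdfstring{$FP_\infty$}{FP-infinity}}\label{sec:FPinfty}

In view of Theorem \ref{thm:C}, it remains to deduce property $BA$ from a homological hypothesis. Throughout this section, $G$ is a contracting group, and we put $k=|\nuc|$ and $e=k!$.

Let $\Delta$ be the simplicial complex with vertex set $G$ whose simplices are the non-empty subsets $\tau$ such that $g^{-1}g'\in\nuc$ for all $g,g'\in\tau$. A simplex has at most $k$ vertices, so $\dim\Delta<k$. The group $G$ acts on $\Delta$ by left multiplication, and this action is free on vertices. The setwise stabiliser of a simplex thus has order at most $k$, and in particular its order divides $e$.

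The main point is that a deep section map factors through $\Delta$ at the level of chains, up to degree $k$.

\begin{lemma}\label{lemma:Vanishing}
Let $H\leq G$ be of type $FP_k$. There exists $n\in\N$ with the following property. If $v\in\level{n}$, and if $K\leq\St_H(v)$ is a subgroup on which $\varphi_v$ is injective, then $e^k$ annihilates $H^k(K;V)$ for every $\Z K$-module $V$.
\end{lemma}
\begin{proof}
Let $S$ and $\alpha$ be given by Lemma \ref{lemma:BoundedChainMap}, and choose $n$ such that $\varphi_w(S)\subseteq\nuc$ for all $w\in\level{n}$. Fix $v$ and $K$ as in the statement. We write $C_*=C_*(H)$, and we note that $C_*$ is also a free resolution of $\Z$ over $\Z K$. We let $K$ act on $\Delta$ through $\varphi_v$, and we denote by $D_*$ the complex of oriented simplicial chains of $\Delta$. Thus $D_j=0$ for $j\geq k$. We will construct $K$-equivariant chain maps $\beta\colon C_*\to D_*$ and $\gamma\colon D_*\to C_*$.

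Define $\sigma\colon H\to G$ by $\sigma(h)=\varphi_{h^{-1}v}(h)$. By \eqref{eq:Cocycle}, for all $g,h\in H$ we have
\[\sigma(gh)=\sigma(g)\,\varphi_{(gh)^{-1}v}(h).\]
Taking $g\in K$, we find that $\sigma(gh)=\varphi_v(g)\sigma(h)$, so $\sigma$ is $K$-equivariant. Taking $h\in S$ instead, we find that $\sigma(g)^{-1}\sigma(gh)\in\nuc$. Therefore, the formula
\[\sigma_*(h_0,\dots,h_j)=[\sigma(h_0),\dots,\sigma(h_j)],\]
in which a bracket with a repeated vertex is zero, defines a $K$-equivariant chain map $\sigma_*\colon C_*^S(H)\to D_*$. We set $\beta_j=\sigma_*\alpha_j$ for $j\leq k$ and $\beta_j=0$ for $j>k$. Since $D_k=0$, this is a chain map. It preserves the augmentations.

To construct $\gamma$, we first observe that multiplication by $e$ on $D_j$ factors through a free $\Z K$-module. Indeed, $D_j$ is a direct sum of modules of the form $\Z K\otimes_{\Z L}\Z_\varepsilon$, where $L\leq K$ is the stabiliser of a simplex and $\varepsilon\colon L\to\{\pm1\}$ records its effect on the orientation. As $\varphi_v$ is injective on $K$, the order of $L$ divides $e$. The composite of the $K$-equivariant maps
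\[\Z K\otimes_{\Z L}\Z_\varepsilon\longrightarrow\Z K\longrightarrow\Z K\otimes_{\Z L}\Z_\varepsilon,\qquad 1\otimes1\mapsto\sum_{l\in L}\varepsilon(l)\,l,\qquad 1\mapsto 1\otimes 1,\]
is multiplication by $|L|$, which proves the observation. It follows that if $M\to M'$ is a surjection of $\Z K$-modules and $f\colon D_j\to M'$ is a homomorphism, then $ef$ lifts to $M$.

Applied to the augmentation $C_0\to\Z$, this gives $\gamma_0\colon D_0\to C_0$ inducing multiplication by $e$ on $\Z$. Suppose that $\gamma_0,\dots,\gamma_{j-1}$ commute with the boundary maps and induce multiplication by $e^j$ on $\Z$. Then $\gamma_{j-1}\partial$ takes its values in $\partial C_j$, because the augmented complex $C_*$ is exact. So $e\gamma_{j-1}\partial$ lifts to a map $\gamma_j\colon D_j\to C_j$, and we continue after multiplying $\gamma_0,\dots,\gamma_{j-1}$ by $e$. After $k$ steps in all, we have a chain map $\gamma\colon D_*\to C_*$ inducing multiplication by $e^k$ on $\Z$.

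The chain map $\gamma\beta$ from the free resolution $C_*$ to itself induces multiplication by $e^k$ on $\Z$. It is therefore $K$-equivariantly homotopic to $e^k\cdot\mathrm{id}$. On the other hand, it vanishes in degree $k$. Hence multiplication by $e^k$ is zero on $H^k(K;V)$.
\end{proof}

The level $n$ in this lemma does not depend on $K$. Since it has only finitely many vertices, we can remove the assumption of injectivity.

\begin{prop}\label{prop:FPkBA}
Every subgroup $H\leq G$ of type $FP_k$ has property $BA$.
\end{prop}
\begin{proof}
Let $n$ be as in Lemma \ref{lemma:Vanishing}, and put $P=\St_H(n)$ and $d=|\level{n}|$. By Lemmas \ref{lemma:Vanishing} and \ref{lemma:Annihilator}, we know the following.
\begin{itemize}
\item[$(*)$] If $K\leq P$ and $\varphi_v$ is injective on $K$ for some $v\in\level{n}$, then $K\not\cong\Z^k$, and $|K|$ divides $e^k$ if $K$ is finite.
\end{itemize}
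As $P$ has finite index in $H$, it suffices by Lemma \ref{lemma:BA}(1) to bound the ranks of the free abelian subgroups of $P$ and the orders of its finite abelian subgroups.

Suppose that $A\leq P$ is isomorphic to $\Z^{kd}$. By \eqref{eq:Embedding}, one of the $d$ abelian groups $\varphi_v(A)$ has torsion-free rank at least $k$, and so contains a copy of $\Z^k$. Lifting a basis of this copy to $A$, we obtain a subgroup $K\cong\Z^k$ on which $\varphi_v$ is injective, contradicting $(*)$.

Now let $A\leq P$ be finite and abelian. If $K\leq A$ is a non-trivial cyclic group of prime power order, then by \eqref{eq:Embedding} some $\varphi_v$ is non-trivial on its unique subgroup of prime order. This $\varphi_v$ is injective on $K$, so $|K|$ divides $e^k$. Thus the exponent of $A$ divides $e^k$.

If $E\leq A$ is an elementary abelian $p$-group and $v\in\level{n}$, then the kernel of $\varphi_v$ in $E$ has a complement in $E$. Applying $(*)$ to this complement gives $|\varphi_v(E)|\leq e^k$, and hence $|E|\leq e^{kd}$ by \eqref{eq:Embedding}. So both the exponent and the minimal number of generators of $A$ are bounded independently of $A$, and the same is then true of its order.
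\end{proof}

We have now assembled everything needed for our first main result.

\begin{ThmA}
Let $G$ be a contracting group whose nucleus has $k$ elements. Every subgroup of $G$ of type $FP_k$ is virtually nilpotent. In particular, this holds for every subgroup of type $FP_\infty$.
\end{ThmA}
\begin{proof}
Such a subgroup is finitely generated because $k\geq1$, and it has property $BA$ by Proposition \ref{prop:FPkBA}. The conclusion follows from Theorem \ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
A finitely generated virtually nilpotent group has the other three properties, and type $F_\infty$ implies type $FP_\infty$. Type $FP_\infty$ implies virtual nilpotence by Theorem \ref{thm:A}. A group of finite virtual cohomological dimension has a torsion-free subgroup of finite index, and the ranks of its free abelian subgroups are bounded by that dimension. It thus has property $BA$, and Theorem \ref{thm:C} applies.

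Finally, a weakly branch group contains the direct product of the non-trivial groups $\rist_G(\{v\})$, $v\in\level{n}$, for every $n$. By Lemma \ref{lemma:BA}(2), it does not have property $BA$. If it is contracting, Proposition \ref{prop:FPkBA} shows that it is not of type $FP_\infty$.
\end{proof}

\section{Finitely presented contracting groups}\label{sec:Examples}

Theorem \ref{thm:C} tells us that a counterexample to Nekrashevych's question must contain large finite subgroups or large free abelian subgroups. The groups below have an infinite elementary abelian normal subgroup.

Fix a prime $p$ and an integer $r\geq1$. Let $f_1=t,f_2,\dots,f_r$ and $\pi$ be pairwise distinct monic irreducible polynomials in $\F_p[t]$, and put $f=f_1\cdots f_r$. We set
\[R=\F_p[t][1/f],\qquad Q=\langle f_1,\dots,f_r\rangle\leq R^\times,\qquad \Gamma=R\rtimes Q,\]
with the product $(z,q)(z',q')=(z+qz',qq')$. The ring $R$ is a principal ideal domain in which $\pi$ is prime, and $Q\cong\Z^r$. Since $Q$ spans $R$ additively, every $Q$-invariant additive subgroup of $R$ is an ideal.

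\begin{lemma}\label{lemma:GammaFiniteness}
The group $\Gamma$ is metabelian, has exponential growth, and is of type $F_r$ but not of type $FP_{r+1}$.
\end{lemma}
\begin{proof}
The ring $R$ consists of the rational functions with no poles outside the $r+1$ places $f_1,\dots,f_r,\infty$. Consider the homomorphism
\[\begin{pmatrix}u&b\\0&u^{-1}\end{pmatrix}\longmapsto (ub,u^2)\]
from the upper triangular subgroup of $\mathrm{SL}_2(R)$ to $R\rtimes R^\times$. Its kernel is finite. As $R^\times=\F_p^\times\times Q$, both its image and $\Gamma$ have finite index in $R\rtimes R^\times$. The finiteness properties of $\Gamma$ therefore follow from Theorem \ref{thm:Bux}. The group $\Gamma$ is clearly metabelian, and it contains the lamplighter group $\F_p[t^{\pm1}]\rtimes\langle t\rangle$, which has exponential growth.
\end{proof}

Every $z\in R$ can be written uniquely as
\[z=\sum_{i=0}^{p-1}t^iz_i^p\qquad\text{with } z_i\in R.\]
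Existence follows by writing $z=a/f^{pm}$ with $a\in\F_p[t]$, and uniqueness holds because $1,t,\dots,t^{p-1}$ is a basis of $\F_p(t)$ over $\F_p(t^p)$. We define the \emph{Cartier operator} $\Lambda\colon R\to R$ by $\Lambda(z)=z_0$. It is additive, it satisfies $\Lambda(1)=1$, and for all $u,z\in R$ and $0\leq i<p$ we have
\begin{equation}\label{eq:Cartier}
\Lambda(u^pz)=u\Lambda(z)\qquad\text{and}\qquad z_i=\Lambda(t^{-i}z).
\end{equation}

\begin{lemma}\label{lemma:Ideals}
Let $J$ be an ideal of $R$. Then $\Lambda(J)$ is an ideal, and if $\Lambda(J)\subseteq uR$, then $J\subseteq u^pR$.
\end{lemma}
\begin{proof}
The first claim follows from the first identity in \eqref{eq:Cartier}. If $\Lambda(J)\subseteq uR$ and $z\in J$, then the second identity shows that every $z_i$ lies in $uR$. Hence $z=\sum_it^iz_i^p\in u^pR$.
\end{proof}

Let $Q^p=\{q^p\mid q\in Q\}$. The subgroup $\Gamma_0=\pi R\rtimes Q^p$ has index $p^{r+\deg\pi}$ in $\Gamma$. By \eqref{eq:Cartier}, the map
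\[\phi\colon\Gamma_0\longrightarrow\Gamma,\qquad \phi(z,q^p)=(\Lambda(z),q)=(\Lambda(z),\Lambda(q^p)),\]
is a homomorphism. We choose a set $X\ni1$ of left coset representatives and let $\Gamma$ act on the tree of words over $X$, as in Section \ref{subsubsec:Virtual}.

\begin{lemma}\label{lemma:Faithful}
This action is faithful and self-replicating.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:Ideals}, we can write $\Lambda(\pi R)=uR$, and then $\pi\in u^pR$. As $\pi$ is prime, $u$ must be a unit. So $\Lambda(\pi R)=R$, the map $\phi$ is surjective, and the action is self-replicating.

Let $N$ be the kernel of the action, so that $N\leq\Gamma_0$ and $\phi(N)\leq N$. Every element of the image of $N$ in $Q$ is the $p$\textsuperscript{th} power of another element of this image. Since $Q$ is free abelian, the image is trivial. Thus $N$ is a $Q$-invariant additive subgroup of $\pi R$, that is, an ideal $uR\subseteq\pi R$, and it satisfies $\Lambda(uR)\subseteq uR$. Lemma \ref{lemma:Ideals} gives $u\in u^pR$, so $u$ is zero or a unit. It is not a unit because it lies in $\pi R$. Hence $N$ is trivial.
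\end{proof}

\begin{lemma}\label{lemma:Contracting}
This action is contracting.
\end{lemma}
\begin{proof}
For $m\geq0$, let
\[R_m=\{a/f^m\mid a\in\F_p[t],\ \deg a\leq m(1+\deg f)\}.\]
These are finite additive subgroups of $R$. They form an increasing sequence with union $R$, and $R_mR_{m'}\subseteq R_{m+m'}$. If $a$ is a polynomial, then $\Lambda(a)$ is a polynomial of degree at most $(\deg a)/p$, and $\Lambda(a/f^{pm})=\Lambda(a)/f^m$. Therefore $\Lambda(R_{pm})\subseteq R_m$.

It follows that the finite sets $E_m=\{(z,q)\in\Gamma\mid z\in R_m,\ q\in R_m\}$ form an increasing sequence with union $\Gamma$, and that
\[E_mE_{m'}\subseteq E_{m+m'}\qquad\text{and}\qquad\phi(\Gamma_0\cap E_{pm})\subseteq E_m.\]

Choose $c$ such that $X\cup X^{-1}\subseteq E_c$. Let $g\in E_m$ and $x\in X$. By \eqref{eq:Action}, we have $\varphi_x(g)=\phi(y^{-1}gx)$ for some $y\in X$, and $y^{-1}gx\in\Gamma_0\cap E_{m+2c}$. As $p\geq 2$, we conclude that
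\[\varphi_x(g)\in E_{m'},\qquad\text{where } m'=\left\lceil \frac{m+2c}{2}\right\rceil.\]
If $m\geq2c+2$, then $m'\leq m-1$, and if $m\leq 2c+1$, then $m'\leq2c+1$. Consequently, $\varphi_v(g)$ belongs to the finite set $E_{2c+1}$ for every word $v$ of length at least $m$.
\end{proof}

Our second main result follows at once.

\begin{ThmB}
For every $r\geq 1$, there is a contracting self-replicating group that is metabelian, has exponential growth, and is of type $F_r$ but not of type $FP_{r+1}$.
\end{ThmB}
\begin{proof}
By Lemmas \ref{lemma:Faithful} and \ref{lemma:Contracting}, the group $\Gamma$ is isomorphic to a contracting self-replicating group. The remaining properties were established in Lemma \ref{lemma:GammaFiniteness}.
\end{proof}

For $p=r=2$, $f_2=t+1$ and $\pi=t^2+t+1$, the group $\Gamma$ is the version of Baumslag's group presented in the introduction, and the alphabet $X$ has $16$ letters.

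\begin{thebibliography}{99}

\bibitem{Bartholdi03}
L.~Bartholdi, \emph{Endomorphic presentations of branch groups}, J. Algebra \textbf{268} (2003), 419--443.

\bibitem{BartholdiGrigorchuk00}
L.~Bartholdi and R.~Grigorchuk, \emph{On the spectrum of Hecke type operators related to some fractal groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 1--41.

\bibitem{Baumslag72}
G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem{BenliGrigorchukHarpe13}
M.~G. Benli, R.~Grigorchuk and P.~de~la Harpe, \emph{Amenable groups without finitely presented amenable covers}, Bull. Math. Sci. \textbf{3} (2013), 73--131.

\bibitem{Brown82}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Bux04}
K.-U. Bux, \emph{Finiteness properties of soluble arithmetic groups over global function fields}, Geom. Topol. \textbf{8} (2004), 611--644.

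\bibitem{Christol79}
G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem{DantasSidki18}
A.~C. Dantas and S.~N. Sidki, \emph{On state-closed representations of restricted wreath product of groups $G_{p,d}=C_p\,\mathrm{wr}\,C^d$}, J. Algebra \textbf{500} (2018), 335--361.

\bibitem{Francoeur21}
D.~Francoeur, \emph{On quasi-$2$-transitive actions of branch groups}, arXiv preprint, 2021.

\bibitem{Grigorchuk84}
R.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{Gromov81}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{KochloukovaSidki20}
D.~H. Kochloukova and S.~N. Sidki, \emph{Self-similar groups of type $FP_n$}, Geom. Dedicata \textbf{204} (2020), 241--264.

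\bibitem{Kropholler93}
P.~H. Kropholler, \emph{On groups of type $(FP)_\infty$}, J. Pure Appl. Algebra \textbf{90} (1993), 55--67.

\bibitem{LeBoudecMatteBon22}
A.~Le~Boudec and N.~Matte~Bon, \emph{Growth of actions of solvable groups}, arXiv preprint, 2022.

\bibitem{Nekrashevych05}
V.~Nekrashevych, \emph{Self-similar groups}, Mathematical Surveys and Monographs 117, Amer. Math. Soc., 2005.

\bibitem{Nekrashevych10}
V.~Nekrashevych, \emph{Free subgroups in groups acting on rooted trees}, Groups Geom. Dyn. \textbf{4} (2010), 847--862.

\bibitem{Nekrashevych11}
V.~Nekrashevych, \emph{Iterated monodromy groups}, in: Groups St Andrews 2009 in Bath, Vol.~1, London Math. Soc. Lecture Note Ser. 387, Cambridge Univ. Press, 2011, 41--93.

\bibitem{Nekrashevych14}
V.~Nekrashevych, \emph{Combinatorial models of expanding dynamical systems}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 938--985.

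\bibitem{SkipperWitzelZaremsky19}
R.~Skipper, S.~Witzel and M.~C.~B. Zaremsky, \emph{Simple groups separated by finiteness properties}, Invent. Math. \textbf{215} (2019), 713--740.

\end{thebibliography}

\end{document}
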